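\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Largest inscribed polytopes with few vertices]{An elementary determination of the largest inscribed polytopes with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that, for $d\geq 3$, the largest $d$-polytopes with $d+3$ vertices on the unit sphere are the convex hulls of three mutually orthogonal regular simplices whose dimensions differ by at most one. G.Horv\'ath and L\'angi stated this for odd $d$, and for even $d$ among non-cyclic polytopes. Our argument covers all cases at once, and gives their theorem on $d+2$ vertices in three lines. We also show that their classification of the polytopes that are locally optimal at each vertex is false as stated, and we prove a corrected version.
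\end{abstract}

\maketitle

\section{Introduction}

Which polytope with a prescribed number of vertices on the unit sphere has the largest volume? In $3$-space this question goes back to Fejes T\'oth \cite{FT}. Berman and Hanes \cite{BH} answered it for at most eight vertices, using a condition of local optimality. For recent progress on larger numbers of vertices, see \cite{HoL} and \cite{Ho}.

G.Horv\'ath and L\'angi \cite{HL} carried the method of Berman and Hanes to $\R^d$. They say that an inscribed polytope has \emph{Property Z} if no sufficiently small displacement of a single vertex along the sphere increases its volume. They solved the problem for $d+2$ vertices. Their main result \cite[Theorem 3]{HL} concerns $d+3$ vertices, and makes three assertions.
\begin{enumerate}
\item[(A)] A polytope with Property Z, assumed to be non-cyclic if $d$ is even, is the convex hull of three regular simplices in mutually orthogonal linear subspaces.
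\item[(B)] For odd $d$, the polytopes of maximal volume have this form, with summands of dimensions $\lfloor d/3\rfloor$ or $\lceil d/3\rceil$.
\item[(C)] For even $d$, the same is true of the largest non-cyclic polytopes with Property Z.
\end{enumerate}
The cyclic case is listed as open in \cite{HoL}.

Our purpose is to prove (B) and (C) directly, without the restrictions in (C). Assertion (A) cannot be proved, because it is false: we give counterexamples in dimensions $7,12,17,\ldots$. Since (B) and (C) are deduced from (A) in \cite{HL}, the argument there does not establish them either.

Our proof needs neither Property Z nor the simpliciality of maximizers, and it does not examine the faces of the polytope. We cover the polytope by simplices and add up their volumes. Either the sum is a single determinant, and Hadamard's inequality gives both the sharp bound and the equality case, or a computation with $2\times2$ matrices shows that the sum is too small.

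Several ingredients are borrowed. The covering is the usual Gale dual description of a regular triangulation \cite{DRS}. Estimating the volume as a linear function of minors is the approach of Filliman \cite{F} to projections of the regular simplex. Our sum is the mixed area of a polygon and its reflection, for which Betke and Weil \cite{BW} proved a related isoperimetric inequality. Deforming a polygon until it loses a vertex is an idea of Mahler \cite{M}, also used in \cite{BW}. We use no result of these papers or of \cite{HL}.

Section~\ref{sec:prelim} contains two lemmas on determinants. Sections~\ref{sec:two} and~\ref{sec:three} deal with $d+2$ and $d+3$ vertices, respectively. In Section~\ref{sec:remarks} we disprove and correct (A).

We write $o$ for the origin and $\Sph^{d-1}$ for the unit sphere of $\R^d$. As in \cite{HL}, $\P_d(n)$ is the family of convex $d$-polytopes with $n$ vertices, all on $\Sph^{d-1}$. We identify $\R^2$ with $\mathbb C$, and put $u\wedge v=\det(u,v)=\langle \ii u,v\rangle$.

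\section{Preliminaries}\label{sec:prelim}

In this section $n=d+s$, where $2\leq s\leq d$, and $P\in\P_d(n)$ has vertices $p_1,\ldots,p_n$.

\begin{defi}
An \emph{orthogonal sum} is the convex hull of regular simplices of positive dimensions, centered at $o$ and inscribed in $\Sph^{d-1}$, which lie in mutually orthogonal subspaces that span $\R^d$. It is \emph{balanced} if any two of the dimensions differ by at most one.
\end{defi}

Let $\psi(t)=(t+1)^{t+1}/t^t$, with $\psi(0)=1$. An orthogonal sum of simplices of dimensions $k_1,\ldots,k_s$ has $\prod(k_j+1)$ facets, each obtained by omitting one vertex from every summand. The vertices of a facet have Gram determinant $\prod (k_j+1)^{k_j-1}/k_j^{k_j}$. Hence the volume of the sum is $\frac1{d!}\prod\sqrt{\psi(k_j)}$. For the balanced dimensions $k_1,\ldots,k_s$ we set
\[
w_s(d)=\prod_{j=1}^s\sqrt{\psi(k_j)} .
\]

\begin{lemma}\label{lem:hadamard}
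Let $C_1,\ldots,C_s$ be a partition of $\{1,\ldots,n\}$ into nonempty sets. Let $N$ be the $n\times n$ matrix obtained from $(p_1,\ldots,p_n)$ by appending the indicator vectors of $C_1,\ldots,C_s$ as rows. Then $|\det N|\leq w_s(d)$, and equality implies that $P$ is a balanced orthogonal sum of $s$ simplices.
\end{lemma}

\begin{proof}
Put $l_j=|C_j|-1$, so that $\sum l_j=d$. If $l_j=0$, we remove the row and the column of $C_j$, which does not change $|\det N|$. Otherwise we divide the row of $C_j$ by $\sqrt{l_j}$, after which the columns in $C_j$ have squared length $1+1/l_j$. By Hadamard's inequality,
\[
(\det N)^2\leq\prod_{l_j>0} l_j\left(1+\frac1{l_j}\right)^{l_j+1}=\prod_{j=1}^s\psi(l_j)\leq w_s(d)^2 .
\]
The last step holds because $(\log\psi)'(t)=\log(1+1/t)$ is strictly decreasing. In the case of equality, the $l_j$ are the balanced dimensions and the columns are orthogonal. Thus, for $a\neq b$, the product $\langle p_a,p_b\rangle$ is $-1/l_j$ if $a,b\in C_j$, and is $0$ if $a$ and $b$ are in different classes. This is the Gram matrix of an orthogonal sum.
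\end{proof}

Let $X$ be the $(d+1)\times n$ matrix with columns $(p_c,1)$, and let the rows of the $(s-1)\times n$ matrix $Y$ be an orthonormal basis of $\ker X$. The columns $g_1,\ldots,g_n\in\R^{s-1}$ of $Y$ form a Gale transform of $P$ (cf. \cite{G}). They satisfy
\[
\sum g_c=o,\qquad \sum|g_c|^2=s-1 .
\]
We set $\kappa=\left|\det\binom XY\right|$, and $g(C)=\sum_{c\in C}g_c$ for $C\subseteq\{1,\ldots,n\}$.

\begin{lemma}\label{lem:cover}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] We have $\kappa^2\leq n(n/d)^d$.
\item[(b)] In Lemma~\ref{lem:hadamard}, $|\det N|=\kappa\,|\det(g(C_2),\ldots,g(C_s))|$.
\item[(c)] If $e\in\R^{s-1}$ lies in no proper subspace spanned by some of the $g_c$, then
\[
d!\vol(P)\leq\kappa\sum_I|\det(g_c:c\in I)|,
\]
where $I$ runs over the sets for which $(g_c)_{c\in I}$ is a basis whose positive hull contains $e$.
\end{enumerate}
\end{lemma}

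\begin{proof}
The squared lengths of the first $d$ rows of $\binom XY$ add up to $n$, and those of the other rows are $n,1,\ldots,1$. So (a) follows from Hadamard's inequality and the inequality of arithmetic and geometric means.

Modulo the rows of $X$, any row vector $v$ equals $vY^TY$. Hence every $(s-1)\times n$ matrix $Z$ satisfies
\begin{equation}\label{eq:minor}
\left|\det\tbinom XZ\right|=\kappa\,|\det(ZY^T)| .
\end{equation}
Taking the indicator vectors of $C_2,\ldots,C_s$ as the rows of $Z$, we obtain (b). Taking the standard basis vectors indexed by $I$, we see that the simplex with vertices $p_c$, $c\notin I$, has volume $\frac{\kappa}{d!}|\det(g_c:c\in I)|$.

It remains to check that the simplices in (c) cover $P$. Write $p\in P$ as a convex combination $\sum t_cp_c$. All such representations have coefficients $t_c+\langle g_c,\xi\rangle$, where $\xi$ runs over the compact polyhedron on which these numbers are nonnegative. Choose $\xi$ in it to minimize $\langle e,\xi\rangle$. By Farkas' lemma, $e$ is a nonnegative combination of the $g_c$ whose coefficients vanish at $\xi$. By Carath\'eodory's theorem, linearly independent ones suffice, and these form a basis $(g_c)_{c\in I}$ by the choice of $e$. Then $p$ is a convex combination of the $p_c$ with $c\notin I$.
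\end{proof}

\section{Polytopes with $n=d+2$ vertices}\label{sec:two}

The two lemmas give \cite[Theorem 2]{HL} at once.

\begin{theorem}\label{thm:two}
If $d\geq2$ and $P\in\P_d(d+2)$, then $\vol(P)\leq w_2(d)/d!$, with equality exactly for the balanced orthogonal sums of two simplices.
\end{theorem}

\begin{proof}
Here the $g_c$ are real numbers. Let $C_2=\{c:g_c>0\}$, and let $C_1$ be its complement. Lemma~\ref{lem:cover} with $e=1$ gives $d!\vol(P)\leq\kappa\,g(C_2)=|\det N|$, and Lemma~\ref{lem:hadamard} applies.
\end{proof}

\section{Polytopes with $n=d+3$ vertices}\label{sec:three}

We now state the main theorem.

\begin{theorem}\label{thm:three}
Let $d\geq3$, and write $d=k_1+k_2+k_3$ with $k_j\in\{\lfloor d/3\rfloor,\lceil d/3\rceil\}$. Then every $P\in\P_d(d+3)$ satisfies
\[
\vol(P)\leq\frac{w_3(d)}{d!}=\frac1{d!}\prod_{j=1}^3(k_j+1)^{\frac{k_j+1}2}k_j^{-\frac{k_j}2},
\]
with equality exactly for the balanced orthogonal sums of three simplices.
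\end{theorem}

In this section $n=d+3\geq6$, and $T=\prod(k_j+1)$. This is the largest product of three positive integers with sum $n$, and only triples whose members differ by at most one attain it. Checking the residues of $n$ modulo $3$, we get $27T\geq n^3-3n-2$, and hence
\begin{equation}\label{eq:36}
n^3<36(T-1).
\end{equation}

We need one lemma on $2\times 2$ matrices. For odd $r$, define $F$ by
\[
\tr\big(E(a_r)\cdots E(a_1)\big)=\ii\,F(a_1,\ldots,a_r),\qquad E(a)=\begin{pmatrix}\ii a&1\\1&0\end{pmatrix}.
\]
Then $F$ is invariant under cyclic shifts, and $F(a,b,c)=a+b+c-abc$. Since $E(a)E(0)E(b)=E(a+b)$, a zero entry may be deleted if its two neighbors are replaced by their sum.

Products of these matrices are described by Euler's continuants. With our signs, these are given by $[\,]=1$, $[a_1]=a_1$ and
\[
[a_1,\ldots,a_l]=[a_1,\ldots,a_{l-2}]+(-1)^{l-1}a_l\,[a_1,\ldots,a_{l-1}] .
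\]
For odd $r\geq5$, this recursion gives
\[
E(a_r)\cdots E(a_4)=\begin{pmatrix}[a_4,\ldots,a_r]&\ii[a_5,\ldots,a_r]\\ \ii[a_4,\ldots,a_{r-1}]&[a_5,\ldots,a_{r-1}]\end{pmatrix}.
\]
Multiplying by $E(a_3)E(a_2)E(a_1)$ and taking the trace, we obtain
\begin{equation}\label{eq:F}
\begin{split}
F={}&\big(a_1+a_3[a_1,a_2]\big)[a_4,\ldots,a_r]+[a_1,a_2]\,[a_5,\ldots,a_r]\\
&+[a_2,a_3]\,[a_4,\ldots,a_{r-1}]+a_2\,[a_5,\ldots,a_{r-1}].
\end{split}
\end{equation}

\begin{lemma}\label{lem:trace}
Let $r\geq5$ be odd, and let $m_1,\ldots,m_r$ be positive integers with sum $n$. If $\mu>0$ and $\mu^2<n/(T-1)$, then $F(\mu m_1,\ldots,\mu m_r)>0$.
\end{lemma}

\begin{proof}
Put $a_j=\mu m_j$ and $K=[a_4,\ldots,a_r]$. By \eqref{eq:36}, we have $\sum a_j<6$. We use induction on $r$, and distinguish two cases.

\smallskip
\emph{Case 1: $K>0$ for every cyclic shift of the sequence.}
By \eqref{eq:F}, it suffices to show that if $b_1,\ldots,b_{r-3}$ are cyclically consecutive terms, then $[b_1,\ldots,b_l]>0$ for all $l\leq r-3$.

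Let a point $(x,y)$ start at $(1,0)$. It moves with velocity $(0,x)$ for time $b_1$, then with velocity $(-y,0)$ for time $b_2$, and so on alternately. After $l$ steps, the coordinate that has just changed equals $[b_1,\ldots,b_l]$. The point avoids $o$, and its polar angle never decreases.

Crossing a quadrant takes time at least $2$ (this is Lyapunov's classical estimate). Indeed, suppose that the point goes from $(\xi,0)$ to the positive $y$-axis, moving vertically for total time $t$ and horizontally for total time $t'$. On the way we have $x\leq\xi$, and so $y\leq\xi t$. Thus $\xi\leq\xi tt'$, which gives $t+t'\geq2$. The other quadrants follow by rotation.

Since the total time is less than $6$, the angle stays below $3\pi/2$. At the end we have $x=[b_1,\ldots,b_{r-3}]>0$, so the angle stays below $\pi/2$. Hence both coordinates are positive from the end of the first step on, as required.

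\smallskip
\emph{Case 2: $K\leq0$ after a suitable cyclic shift.}
By \eqref{eq:F}, the expression $F+a_1a_2a_3K$ is an affine function of the pair $(a_1,a_3)$. Put $u=m_1+m_3$, and write this pair as a convex combination of $(\mu u,0)$ and $(0,\mu u)$. Deleting the zeros, we get
\begin{equation}\label{eq:exchange}
\begin{split}
F={}&\frac{m_1}uF(\mu u,a_2+a_4,a_5,\ldots,a_r)\\
&+\frac{m_3}uF(\mu u,a_4,\ldots,a_{r-1},a_r+a_2)-a_1a_2a_3K .
\end{split}
\end{equation}
If $r\geq7$, this is positive by induction. If $r=5$, then \eqref{eq:exchange} reads
\[
F/\mu=n-\mu^2(S-D),
\]
where
\[
S=m_1(m_2+m_4)m_5+m_3m_4(m_2+m_5),\qquad D=m_1m_2m_3(\mu^2m_4m_5-1)\geq0 .
\]
The integer $S$ is a weighted mean of the products $u(m_2+m_4)m_5$ and $um_4(m_2+m_5)$, and both are at most $T$. So $F>0$, unless both products equal $T$ and $\mu^2\geq n/T$.

In that event, comparing the two products gives $m_4=m_5=:b$. The numbers $u$, $m_2+b$, $b$ differ by at most one, so $m_2=1$ and $u\leq b+1$. As $n=u+2b+1\geq6$, we have $b\geq2$. Since $m_1m_3\geq u/2$,
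\[
D\geq\frac u2\left(\frac{nb^2}{u(b+1)b}-1\right)=\frac{2b^2+b-u}{2(b+1)}\geq\frac{2b^2-1}{2(b+1)}>1 .
\]
Therefore $F/\mu>n-\mu^2(T-1)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
\emph{The covering.} Rotate the basis of $\ker X$ so that no nonzero $g_c=(x_c,y_c)$ has $y_c=0$. List the indices of the nonzero $g_c$ in nondecreasing order of $x_c/y_c$, and cut the list into maximal runs on which $y_c$ has constant sign. Replacing $Y$ by $-Y$ if necessary, we may assume that the first run is positive.

Let $C_1$ consist of the first run, the indices of the zero vectors, and the last run if it is negative. Let $C_2,\ldots,C_r$ be the remaining runs, in order. Then $r$ is odd. Put $m_j=|C_j|$ and $G_j=g(C_j)$.

Apply Lemma~\ref{lem:cover}(c) with $e=(1,0)$. Every pair that occurs there has the form $\{a,b\}$ with $y_b<0<y_a$ and $b$ listed before $a$. No pair of this form meets $C_1$, and all of them satisfy $g_b\wedge g_a\geq0$. Hence
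\begin{equation}\label{eq:Q}
d!\vol(P)\leq\kappa\,Q(G_1,\ldots,G_r),\qquad
Q(G_1,\ldots,G_r)=\sum_{\substack{j<l\\ j\text{ even},\ l\text{ odd}}}G_j\wedge G_l .
\end{equation}
In particular, $Q(G_1,\ldots,G_r)>0$ and $r\geq3$.

If $r=3$, the bound is $\kappa\,G_2\wedge G_3=|\det N|$ by Lemma~\ref{lem:cover}(b). Then Lemma~\ref{lem:hadamard} gives the inequality and its equality case. It remains to prove strict inequality when $r\geq5$.

\smallskip
\emph{Estimating $Q$.} We have $\sum G_j=0$ and, by the Cauchy--Schwarz inequality, $\sum|G_j|^2/m_j\leq\sum|g_c|^2=2$. So $Q(G_1,\ldots,G_r)\leq1/\mu$, where $1/\mu>0$ is the maximum of $Q(H_1,\ldots,H_r)$ subject to
\[
\sum H_j=0,\qquad\sum|H_j|^2/m_j=2 .
\]
The gradient $\nabla_l$ of $Q$ with respect to $H_l$ is $\ii\sum_{j<l,\ j\text{ even}}H_j$ if $l$ is odd, and $-\ii\sum_{j>l,\ j\text{ odd}}H_j$ if $l$ is even. Together with $\sum H_j=0$, this gives $\nabla_{l+1}-\nabla_{l-1}=\ii H_l$ for all $l$, with indices taken modulo $r$.

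At a maximum, Lagrange's rule gives $\nabla_l=\theta z_l+\gamma$, where $z_l=H_l/m_l$, $\theta\in\R$ and $\gamma\in\mathbb C$. Taking the inner product with $H_l$ and summing, we find that $\theta=1/\mu$. Thus $z_{l+1}-z_{l-1}=\ii\mu m_lz_l$, that is,
\[
\binom{z_{l+1}}{z_l}=E(\mu m_l)\binom{z_l}{z_{l-1}} .
\]
The sequence $(z_l)$ is $r$-periodic and not zero, so $E(\mu m_r)\cdots E(\mu m_1)$ has the eigenvalue $1$. Its determinant is $-1$, and hence its trace is $0$. By Lemma~\ref{lem:trace}, $\mu^2\geq n/(T-1)$. Now \eqref{eq:Q} and Lemma~\ref{lem:cover}(a) yield
\[
\big(d!\vol(P)\big)^2\leq\kappa^2/\mu^2\leq(T-1)(n/d)^d .
\]

\smallskip
\emph{Comparison.} Let $\varphi(t)=t\log(1+1/t)$. Then $(n/d)^d=\exp(3\varphi(d/3))$ and $w_3(d)^2=T\exp\sum\varphi(k_j)$. Put $k=\lfloor d/3\rfloor$. Since $\varphi''(t)=-1/(t(t+1)^2)$ and $\sum(k_j-d/3)^2\leq2/3$, Taylor's formula at $d/3$ gives
\[
3\varphi(d/3)-\sum\varphi(k_j)\leq\frac1{3k(k+1)^2}.
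\]
For $d\neq5$ we have $T\leq3k(k+1)^2$: if $d=3,4$, then $T\leq12$, and if $k\geq2$, then $T\leq(k+1)(k+2)^2\leq 3k(k+1)^2$. So the difference above is at most $\frac1T<\log\frac T{T-1}$, which means that $(T-1)(n/d)^d<w_3(d)^2$. For $d=5$, this last inequality is $17\,(8/5)^5<179<729/4$.
\end{proof}

Theorem~\ref{thm:three} contains (B). The next corollary gives (C), and answers \cite[Problem 2]{HL} for $d\geq4$. (For $d=2$, assertion (C) is void.)

\begin{corollary}
If $d\geq4$ is even, then the polytopes of maximal volume in $\P_d(d+3)$ have Property Z and are not cyclic.
\end{corollary}

\begin{proof}
Property Z follows from maximality. The smallest summand has $\lfloor d/3\rfloor+1\leq d/2$ vertices and contains the interior point $o$, so it is not a face. In a cyclic $d$-polytope, however, any $d/2$ or fewer vertices span a face \cite{G}.
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

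We first disprove (A). The polytopes below are wreath products of a simplex and a pentagon, in the sense of Joswig and Lutz \cite{JL}.

\begin{proposition}\label{prop:counter}
Let $k\geq1$ and $d=5k+2$. There is a polytope $P\in\P_d(d+3)$ with Property Z which is not an orthogonal sum, and which is not cyclic if $d$ is even.
\end{proposition}

\begin{proof}
Decompose $\R^d$ orthogonally into $\R^2$ and five $k$-dimensional subspaces $L_1,\ldots,L_5$. Let $u_1,\ldots,u_5$ be the vertices of a regular pentagon inscribed in the unit circle of $\R^2$, and let $S_j$ be a regular $k$-simplex inscribed in the unit sphere of $L_j$. Put $\rho=\sqrt{2/d}$ and $h=\sqrt{5k/d}$. Let $P$ be the convex hull of the five blocks
\[
B_j=\{\rho u_j+hq: q\text{ is a vertex of }S_j\}.
\]
Then $P\in\P_d(n)$ with $n=5k+5=d+3$, and $o$ is an interior point of $P$.

A facet that contains $B_j$ also contains its centroid $\rho u_j$. The hyperplane of a facet meets $\R^2$ in at most a line, so a facet contains at most two full blocks. It therefore has at most $5k+2=d$ vertices, and $P$ is simplicial. Consequently, near $P$ the volume $V$ is a polynomial in the vertices, affine in each of them.

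The gradient of $V$ with respect to the vertex $p=\rho u_j+hq$ is fixed by all symmetries of $P$ that fix $p$. Hence it has the form $\alpha u_j+\beta q$, and by symmetry $\alpha$ and $\beta$ are the same for all vertices. As a function of $\rho$ and $h$, the volume is proportional to $\rho^2h^{5k}$. Thus $n\alpha=2V/\rho$ and $n\beta=5kV/h$, so the gradient equals $\frac{dV}np$. Moving $p$ to a nearby point $p'\in\Sph^{d-1}$ changes the volume by $\frac{dV}n(\langle p,p'\rangle-1)\leq0$. This is Property Z.

The inner product of two distinct vertices is $-3/d$ or $\frac2d\langle u_j,u_l\rangle$, and is never zero. So $P$ is not an orthogonal sum of three simplices. Finally, if $d$ is even, then $k\geq2$ and $2k+2\leq d/2$. Take two blocks that belong to non-adjacent vertices of the pentagon. Their $2k+2$ points lie in no facet, since a diagonal does not support the pentagon. Hence $P$ is not cyclic.
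\end{proof}

\begin{remark}
The proof of (A) in \cite{HL} considers the set $V_1$ of vertices represented by a multiple point of the Gale diagram, and the set $V_2$ of the other vertices. Lemma 2 of that paper shows that the \emph{differences} of points of $V_1$ are orthogonal to $V_2$. The proof then takes the linear hulls of $V_1$ and $V_2$ to be orthogonal. For $V_1=B_1$ above, the first statement is true and the second is false.
\end{remark}

Assertion (A) becomes true when the combinatorial type is prescribed. This hypothesis is clearly also necessary.

\begin{proposition}
If $P\in\P_d(d+3)$ has Property Z and is combinatorially equivalent to an orthogonal sum of three simplices, then it is such a sum.
\end{proposition}

\begin{proof}
Let $C_1,C_2,C_3$ be the vertex classes of the summands, and let $N$ be as in Lemma~\ref{lem:hadamard}. The Laplace expansion of $\det N$ along its last three rows has one term $\pm\det(p_c:c\in\Phi)$ for each facet $\Phi$. Exchanging two points of one class reverses the sign of $\det N$, so these signs orient adjacent facets coherently. Thus $|\det N|=d!\vol(P)$. Since $P$ is simplicial, this remains true when the vertices are moved slightly.

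By Property Z, the gradient of $\det N$ with respect to $p_c$ is parallel to $p_c$. So the $c$th row of $N^{-1}$ has the form $(\lambda_cp_c,q_{c1},q_{c2},q_{c3})$, and $N^{-1}N=I$ reads
\[
\lambda_c\langle p_c,p_a\rangle+q_{cj}=\delta_{ca}\qquad(a\in C_j).
\]
For distinct $a,c$ in one class, this gives $\lambda_c(1-\langle p_c,p_a\rangle)=1$. Hence $\lambda_c$ is positive and constant on each class, and each class spans a regular simplex. From $NN^{-1}=I$ we get $\sum_{c\in C_j}\lambda_cp_c=o$, so these simplices are centered at $o$. For $c\notin C_j$, the product $\langle p_c,p_a\rangle$ is the same for all $a\in C_j$, and it is therefore zero.
\end{proof}

Lemmas~\ref{lem:hadamard} and~\ref{lem:cover} hold for every $s\leq d$, which suggests the following question.

\begin{problem}
For which $4\leq s\leq d$ does the balanced orthogonal sum of $s$ simplices have maximal volume in $\P_d(d+s)$?
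\end{problem}

\end{document}
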